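# Optimal Riesz potential bounds for double phase equations beyond the balance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For double phase equations with measure data, Baroni has bounded the flux pointwise by the Riesz potential of the datum, under a balance condition on the exponents. We determine all exponents $1<p\le q$ for which the potential and a local average control the flux at all. This range is limited by two thresholds. Below both, the linear estimate holds up to a power of a fractional maximal function of the datum, and we find the optimal power. On the first threshold a bound survives but is no longer polynomial. On the second, and beyond either, it fails. The coefficients need only be Dini continuous.

## 1. Introduction

We study pointwise gradient bounds for
$$-\operatorname{div}A(x,Du)=\mu\qquad\text{in }\Omega\subset\mathbb R^n,\quad n\ge2,\tag{1.1}$$
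where $\mu$ is a signed Radon measure and $A$ is modelled on
$$A(x,z)=|z|^{p-2}z+a(x)|z|^{q-2}z.\tag{1.2}$$
Here $1<p\le q$ and $0\le a\in C^{0,\alpha}(\Omega)$ with $0<\alpha\le1$. We write $[a]$ for the Hölder seminorm, $(f)_B$ for an average, and
$$h(x,z)=|z|^{p-1}+a(x)|z|^{q-1},\qquad H(x,z)=|z|\,h(x,z),\qquad\gamma=\frac{q-p}{p-1}.$$
The natural majorant for the flux is
$$\mathbf P(x_0,R)=\mathbf I_1^{|\mu|}(x_0,R)+(h(\cdot,Du))_{B_R(x_0)},\qquad \mathbf I_1^{|\mu|}(x_0,R)=\int_0^R\frac{|\mu|(B_r(x_0))}{r^{n-1}}\frac{dr}r .$$

For $a\equiv0$, bounds of this kind are due to Mingione [M], Duzaar and Mingione [DM], and Kuusi and Mingione [KuM]; see [DZ, NP] for $p\le2-1/n$. For double phase growth, Baroni [Ba, Theorem 1.7] proved $h(x_0,Du(x_0))\le c\,\mathbf P+c$ when $p>2-1/n$ and
$$\gamma<\frac{\alpha}{n-1}\quad\text{if }p\le n,\qquad\qquad\frac qp\le1+\frac\alpha n\quad\text{if }p>n.\tag{1.3}$$
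He also requires every positive power of the modulus of continuity of the coefficients to satisfy the Dini condition. The first condition in (1.3) comes from [SY, SYZ]. For $p<n$ it is considerably stronger than the condition $q\le p+\alpha$, under which bounded minimizers are regular [CM]. We determine what becomes of the estimate when (1.3) is dropped.

### 1.1. The two thresholds

The answer is governed by the conditions
$$q<p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\},\tag{1.4}$$
$$(n-1-p)(q-1)<(n-1+\alpha)(p-1).\tag{1.5}$$
Both follow from (1.3). The first threshold is the one for the Lavrentiev phenomenon [BDS, BGS, HO]. The second matters only for $p<n-1$. Beyond it, a thin wire of the $q$-phase can carry arbitrarily large values of $u$ into a ball at bounded cost in flux.

Put $\sigma=0$ if $p\ge n-1$, and otherwise
$$\sigma=\frac{n-1-p}{(n-1+\alpha)(p-1)-(n-1-p)(q-1)}.$$
For $p\le n$ define
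$$\vartheta=\max\{\vartheta_1,\vartheta_2\},\qquad\vartheta_1=\frac{(p-1)(1+\alpha\sigma)}{p+\alpha-q},\qquad\vartheta_2=\frac{(n-1)(1+(q-1)\sigma)}{n+\alpha-q}.$$
A computation shows that $\vartheta=\vartheta_1$ if $q\ge1+\alpha$ and $\vartheta=\vartheta_2$ otherwise. For $p>n$ define
$$\vartheta=\frac{n-1}{\alpha-(n-1)\gamma}.$$

### 1.2. Vector fields and solutions

We assume $A(x,\cdot)\in C^0(\mathbb R^n)\cap C^1(\mathbb R^n\setminus\{0\})$ and
$$\begin{cases}|A(x,z)|+|z||\partial_zA(x,z)|\le L\,h(x,z),\\ \langle\partial_zA(x,z)e,e\rangle\ge\nu|z|^{-1}h(x,z)|e|^2,\\ |A(x,z)-A(y,z)|\le L\,\omega(|x-y|)[h(x,z)+h(y,z)]+L|a(x)-a(y)||z|^{q-1},\end{cases}\tag{1.6}$$
where $\omega$ is nondecreasing and $\int_0^1\omega(r)\,dr/r<\infty$. We set $\mathtt{data}=(n,p,q,\alpha,\nu,L)$.

**Definition 1.1.** An *energy solution* is a distributional solution $u\in W^{1,1}_{\rm loc}$ of (1.1) with $H(\cdot,Du)\in L^1_{\rm loc}$. A *solution* is an a.e. finite function $u$, with truncations in $W^{1,1}_{\rm loc}$, for which there are energy solutions $u_j$ with data $\mu_j\rightharpoonup\mu$ such that:

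- $u_j\to u$ and $Du_j\to Du$ a.e.;
- $h(\cdot,Du_j)\to h(\cdot,Du)$ in $L^1_{\rm loc}$;
- $\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$ for all balls $B\Subset\Omega$.

This class contains the local SOLAs of [Ba] under (1.3), by [Ba, Lemma 5.2]. It also contains those constructed in the proof of [Ba, Theorem 1.4] for every finite measure, when $2-1/n<p\le n$ and $(n-p)(q-1)<n(p-1)$. We do not address existence further.

### 1.3. Main results

The correction to the linear estimate involves the scale-invariant quantity
$$\mathcal K(x_0,R)=[a]\sup_{0<r\le R/2}r^\alpha\Big(\frac{|\mu|(B_r(x_0))}{r^{n-1}}+(h(\cdot,Du))_{B_R(x_0)}\Big)^\gamma .$$
It always satisfies $\mathcal K\le c[a]R^\alpha\mathbf P^\gamma$.

**Theorem 1.2.** *Assume (1.4)–(1.6). There are $c=c(\mathtt{data})$ and $\bar R=\bar R(\mathtt{data},\omega)>0$ such that every solution satisfies*
$$h(x_0,Du(x_0))\le c\,\big(1+\mathcal K(x_0,R)\big)^{\vartheta}\,\mathbf P(x_0,R)\tag{1.7}$$
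*for a.e. $x_0$ and all $R\le\bar R$ with $B_R(x_0)\Subset\Omega$. If $p=n-1$, then $\vartheta$ is to be replaced by any larger number, on which $c$ also depends.*

If $\gamma\le\alpha/(n-1)$, then
$$\mathcal K\le[a]R^{\alpha-(n-1)\gamma}\big(|\mu|(B_R)+R^{n-1}(h(\cdot,Du))_{B_R}\big)^\gamma .$$
In the setting of [Ba] the bracket is uniformly bounded [Ba, Corollary 7.10 and Section 9]. So (1.7) contains Baroni's theorem, with the plain Dini condition and no additive constant.

For larger $\gamma$, the estimate stays linear at every point where $|\mu|(B_r(x_0))\le Cr^{n-1-\alpha/\gamma}$. In general it bounds the flux by a multiple of $\mathbf P+\mathbf P^{1+\gamma\vartheta}$.

**Theorem 1.3.** *Assume (1.5), (1.6) and equality in (1.4). There is a finite nondecreasing function $\Psi$, depending on $\mathtt{data}$ and $\omega$, such that every solution satisfies*
$$h(x_0,Du(x_0))\le\Psi\big([a]R^\alpha\mathbf P^\gamma\big)\,\mathbf P$$
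*for a.e. $x_0$ and all $R\le1$ with $B_R(x_0)\Subset\Omega$.*

Both the range and the exponent are optimal. Let $\Phi(\kappa)\in[0,\infty]$ be the least constant with the following property. For every energy solution of the model equation (1.2), with any weight and datum, and for every $R$, we have $h(x_0,Du(x_0))\le\Phi(\kappa)\mathbf P$ at a.e. $x_0$ where $B_R(x_0)\Subset\Omega$ and $[a]R^\alpha\mathbf P^\gamma\le\kappa$.

**Theorem 1.4.** *Let $n\ge2$, $1<p\le q$ and $0<\alpha\le1$.*

1. *If (1.4) and (1.5) hold, then $\Phi(\kappa)=\kappa^{\vartheta+o(1)}$ as $\kappa\to\infty$.*
2. *If (1.5) holds and there is equality in (1.4), then $\Phi$ is finite and grows faster than every power.*
3. *In all other cases $\Phi(\kappa)=\infty$ for large $\kappa$.*

### 1.4. Outline of the proofs

Without (1.3), the $q$-part is no longer a perturbation of the $p$-part near a concentrated mass. We therefore begin by tracking the flux through level sets instead of its average.

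Section 4 replaces $u$ by a bounded truncation that has the same gradient at $x_0$ and a datum whose Riesz potential is controlled by that of $\mu$. The height of the truncation produces $\sigma$. The argument combines three known ideas:

- truncations solve equations with measure data [DMOP];
- Sobolev's inequality gains a dimension on well-chosen spheres [BS, HS];
- levels can be raised from scale to scale, as in [KiM].

Section 5 proves a linear estimate for bounded solutions at small scales. As in [AKM, Ba], we use the excess of the flux, but we obtain its decay by compactness. Section 6 locates the scale from which this estimate applies. The examples of Section 2 are quantitative relatives of the fractal constructions in [FMM, BDS].

## 2. Thin conductors

Here we prove the lower bounds in Theorem 1.4. Write $x=(x',t)\in\mathbb R^{n-1}\times\mathbb R$, and let $0<\rho\le w_0\le1$ and $s\in[0,n-1]$. Fix a compact Ahlfors $s$-regular subset of the unit ball of $\mathbb R^{n-1}$: a point, a product of Cantor sets, or a cube. Let $\mathcal C$ be its dilation by $w_0$, with natural probability measure $\pi$. With $\mathsf A(r)=w_0^sr^{n-1-s}$ we have, for $r\le w_0$,
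$$\pi(B_r)\le\frac{c\,r^{n-1}}{\mathsf A(r)},\qquad|\{\operatorname{dist}(\cdot,\mathcal C)<4r\}|\le c\,\mathsf A(r).$$
Constants in this section do not depend on $\rho$ or $w_0$. Put $\zeta(r)=\min\{1,(2-r)_+\}$ and $T_k(r)=\max\{-k,\min\{r,k\}\}$.

**Lemma 2.1.** *Let $w:\mathbb R\to[\rho,w_0]$ be $1$-Lipschitz and let $\mathcal T=\{|t|<5,\ \operatorname{dist}(x',\mathcal C)<2w(t)\}$. Let $\varphi$ be Lipschitz, compactly supported in $B_{10}$, and equal to $\pm1/2$ on $\mathcal T\cap\{\pm t\ge2\}$. Then*
$$\Phi(c\kappa)\ge\Big(c\int_{\mathcal T}|D\varphi|\Big)^{-1},\quad\text{where}\quad\kappa=\Big(\int_{-5}^5(w^\alpha\mathsf A(w))^{-\frac1{q-1}}dt\Big)^{q-1}\Big(\int|D\varphi|^p\Big)^{1+\gamma}.$$

*Proof.* Define $S$ by $S^{1-p}=\int|D\varphi|^p$. For a large constant $N$ let
$$a=N\min\Big\{\kappa w^\alpha,\frac{S^{1-q}}{\mathsf A(w)}\Big\}\,\zeta\Big(\frac{\operatorname{dist}(x',\mathcal C)}w\Big)\,\zeta(|t|-3).$$
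Then $\{a>0\}=\mathcal T$ and $\int a\le cNS^{1-q}$. Also $a\le N\kappa w^\alpha$ and $|Da|\le cN\kappa w^{\alpha-1}$. Since $w$ is $1$-Lipschitz, it follows that $[a]\le cN\kappa$.

We send a unit current through $\mathcal T$. Take a smooth probability density $f$ supported in the unit ball of $\mathbb R^{n-1}$, and a cutoff $\chi\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$. Set
$$Z=\chi(t)\int w^{1-n}f\Big(\frac{x'-y}w\Big)\Big(w'\,\frac{x'-y}w,\ 1\Big)d\pi(y),\qquad\mu=-\operatorname{div}Z .$$
The integrand is divergence free, so $\mu$ is $-\chi'(t)$ times a probability density in $x'$. Hence $\mu$ vanishes for $|t|<3$, has mass at most $c$, and satisfies $\int\varphi\,d\mu=1$. Since $|Z|\le c/\mathsf A(w)$ and $\int|Z|\,dx'\le c$, the definition of $\kappa$ gives
$$\mathcal R:=\int_{\mathcal T} a^{-\frac1{q-1}}|Z|^{q'}\le cN^{-\frac1{q-1}}S .$$

Let $u$ solve the model equation with datum $\mu$ in the closure of $C_c^\infty(B_{10})$ in the energy space. Testing with $u$ and using Hölder's inequality gives $\int H(x,Du)\le\mathcal R$. For a suitable $N$, therefore,
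$$\int|Du|^{p-1}|D\varphi|\le(\mathcal R/S)^{1/p'}\le\frac12,\qquad\int a|Du|^{q-1}\le\mathcal R^{1/q'}\Big(\int a\Big)^{1/q}\le c .$$
Testing with $T_k(u)$ gives $\int_{\{|u|<k\}}|Du|^p\le ck$. This implies the standard bound $\int|Du|^{p-1}\le c$; one may apply Lemma 5.1 below to the truncations of $u$, extended by zero. Thus $\mathbf P(x_0,1)\le c$ on $\mathcal T\cap\{|t|<2\}$.

Finally, testing with $\varphi$ gives $\int_{\mathcal T}a|Du|^{q-1}|D\varphi|\ge1/2$. So $h(\cdot,Du)\ge(2\int_{\mathcal T}|D\varphi|)^{-1}$ on a subset of $\mathcal T\cap\{|t|<2\}$ of positive measure. ∎

Below, $\mathcal L=1+\log(w_0/\rho)$ and $\rho\to0$.

### 2.1. Necks in parallel: $p<n$

Take $w=\min\{\max\{|t|,\rho\},w_0\}$ and
$$\varphi=\tfrac12T_1(t/\rho)\,\zeta\big(\operatorname{dist}(x',\mathcal C)/2w\big)\,\zeta(|t|-4).$$
Then $\int_{\mathcal T}|D\varphi|\le c\,\mathsf A(\rho)$ and $\int|D\varphi|^p\le c\int_{-6}^6w^{-p}\mathsf A(w)\,dt$. Hence $\Phi(c\kappa)\ge1/(c\,\mathsf A(\rho))$, with
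$$\kappa\le c\,\mathcal L^c\Big(w_0^{1-n-\alpha}+\frac{\rho^{q-1-\alpha}}{\mathsf A(\rho)}\Big)\Big(w_0^{n-1-p}+\rho^{1-p}\mathsf A(\rho)\Big)^{1+\gamma}.\tag{2.1}$$
Let $\Delta=n-1+\alpha-(n-1-p)(1+\gamma)$, so that (1.5) means $\Delta>0$.

*If $\Delta\le0$,* take $w_0=\rho$. Then $\kappa$ stays bounded and $\mathsf A(\rho)\to0$, so $\Phi$ is eventually infinite.

*If $q>p+\alpha$,* take $w_0=1$ and $\mathsf A(r)=r^e$ with $p-1<e<\min\{n-1,q-1-\alpha\}$. Both integrals defining $\kappa$ stay bounded, with the same conclusion.

*If $q\le p+\alpha$,* take $w_0=1$ and either $\mathsf A(r)=r^{p-1}$ or $\mathsf A(r)=r^{n-1}$. This gives
$$\Phi(c\mathcal L^c\rho^{q-p-\alpha})\ge\rho^{1-p}/c,\qquad\Phi(c\mathcal L^c\rho^{q-n-\alpha})\ge\rho^{1-n}/c .$$
The first bound is superpolynomial when $q=p+\alpha$. When $q<p+\alpha$ and $p\ge n-1$, the two bounds give the exponents $\vartheta_1$ and $\vartheta_2$.

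*If $p<n-1$ and (1.4), (1.5) hold,* we choose $s$ so that $\mathsf A(\rho)=\rho^{q-1-\alpha}w_0^{n-1+\alpha}$, where $\rho$ is one of
$$\rho_1=w_0^{\frac{p+\alpha}{p+\alpha-q}}\ \le\ \rho_2=w_0^{\frac{n-1+\alpha}{n+\alpha-q}}.$$
This requires $\rho^{n-1}\le\mathsf A(\rho)\le w_0^{n-1}$. The requirement always holds for $\rho_2$, with $s=0$, and it holds for $\rho_1$ when $q\ge1+\alpha$. In both cases $s$ is independent of $w_0$, and (2.1) gives $\kappa\le c\mathcal L^cw_0^{-\Delta}$. Since $\sigma=(n-1-p)/((p-1)\Delta)$, we find $\mathsf A(\rho_i)=w_0^{\Delta\vartheta_i}$. This yields the exponent $\vartheta$.

### 2.2. Necks in series: $p\ge n$

Take $w_0=1$ and $\mathcal C=\{0\}$. Let $\mathcal D\subset[0,1]$ be compact and Ahlfors $(1-e)$-regular, $0<e\le1$, with natural probability measure $\pi'$. Put
$$w=\min\{\max\{\operatorname{dist}(t,\mathcal D),\rho\},1\},\qquad r(x')=\max\{|x'|/2,\rho\}.$$
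Let $\varphi$ be $\frac12\int T_1((t-y)/r(x'))\,d\pi'(y)$, multiplied by a fixed cutoff equal to $1$ on $B_6$.

Within $\mathcal T$, the gradient of $\varphi$ vanishes unless $w=\rho$. Where $w=\rho$, the function $\varphi$ depends only on $t$ and is monotone. Hence $\int_{\mathcal T}|D\varphi|\le c\rho^{n-1}$.

Before the cutoff is applied, $|D\varphi|\le c\,r(x')^{-e}$. For fixed $x'$, this gradient is supported in a set of $t$ of measure at most $c\,r(x')^e$. Summing over dyadic $r\in[\rho,1]$, we get
$$\kappa\le c\Big(\sum_r r^{\,e-\frac{n-1+\alpha}{q-1}}\Big)^{q-1}\Big(\sum_r r^{\,n-1-e(p-1)}\Big)^{1+\gamma}.$$
If $\gamma>\alpha/(n-1)$, choose $\frac{n-1+\alpha}{q-1}<e<\frac{n-1}{p-1}$, so that $\kappa$ stays bounded. Otherwise choose $e=\frac{n-1}{p-1}$, which gives
$$\Phi\big(c\mathcal L^c\rho^{(n-1)\gamma-\alpha}\big)\ge\rho^{1-n}/c .$$
This proves all the lower bounds in Theorem 1.4. The upper bounds follow from Theorems 1.2 and 1.3.

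## 3. Preliminaries

From now on we assume (1.5), (1.6), and (1.4) with equality allowed. If $p=n-1$, then $\sigma$ denotes an arbitrarily small positive number. Unless otherwise stated, $c$ depends only on $\mathtt{data}$ and $\sigma$, and balls are centred at $x_0$.

### 3.1. Scaling and structure

The function $u(x_0+ry)/(rs)$ solves an equation satisfying (1.6) with the same $\nu,L$, the modulus $\omega(r\,\cdot)$, and the weight $s^{q-p}a(x_0+r\,\cdot)$. Fluxes are divided by $s^{p-1}$ and masses by $r^{n-1}s^{p-1}$.

Put $h_\tau(x,t)=\frac t{\tau+t}h(x,\tau+t)$. Integrating (1.6) along segments gives
$$|A(x,\xi+z)-A(x,\xi)|\le c\,h_{|\xi|}(x,|z|),\qquad\langle A(x,\xi+z)-A(x,\xi),z\rangle\ge c^{-1}h_{|\xi|}(x,|z|)|z|.\tag{3.1}$$
With $i_0=\min\{1,p-1\}$ and $i_1=\max\{1,q-1\}$, each $g=h_\tau(x,\cdot)$ has the property that
$$g(t)/t^{i_0}\text{ is nondecreasing and }g(t)/t^{i_1}\text{ is nonincreasing}.\tag{3.2}$$

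### 3.2. Autonomous equations

A *reference function* is either $g(t)=t$ or $g(t)=bt^{p-1}+(1-b)t^{q-1}$ with $b\in[0,1]$. A *reference field* is a map $\mathcal A:\mathbb R^n\to\mathbb R^n$ with $\mathcal A(0)=0$ that satisfies (3.1) with $g$ in place of $h$.

**Lemma 3.1.** *Let $\mathcal A$ be a reference field. Let $w$ be a bounded weak solution of $\operatorname{div}\mathcal A(Dw)=0$ in $B_{1/8}$ with $\int g(|Dw|)|Dw|\le C$. Then $\mathcal A(Dw)\in C^{0,\beta}(B_{1/16})$, where $\beta>0$ and the norm depend only on $\mathtt{data}$ and $C$.*

*Proof.* If $\mathcal A$ is $C^1$ away from $0$, this is Lieberman's interior $C^{1,\beta}$ estimate [L, Lemma 5.1]; see also [Ba, Proposition 3.3]. Its constants depend only on $n,i_0,i_1$ and the constant in (3.1).

In general, put $\mathcal A^\varepsilon(z)=\int\mathcal A(z+\varepsilon|z|y)f(y)\,dy$ with a mollifier $f$. For small $\varepsilon$ these fields are smooth away from $0$, satisfy (3.1) uniformly, and obey $|\mathcal A^\varepsilon(z)-\mathcal A(z)|\le c\varepsilon g(|z|)$. The corresponding solutions $w^\varepsilon$ with boundary values $w$ have bounded energy, and
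$$\int\langle\mathcal A(Dw^\varepsilon)-\mathcal A(Dw),Dw^\varepsilon-Dw\rangle=O(\varepsilon).$$
So $Dw^\varepsilon\to Dw$ in measure, and the estimate passes to the limit. ∎

### 3.3. The flux through level sets

In our range, compactly supported functions of finite energy can be approximated in energy by smooth ones. This is [BGS] for $q\le p+\alpha$ and [HO, Corollary 1.8] for $p>n$. Truncating the approximations, we see that the flux $J=A(\cdot,Du)$ of an energy solution satisfies
$$\Big|\int\langle J,D(\eta\psi)\rangle\Big|\le\|\psi\|_\infty\int|\eta|\,d|\mu|\tag{3.3}$$
for compactly supported Lipschitz $\eta$ and bounded $\psi$ of locally finite energy.

For an open set $U$ and $Y\subset\mathbb R$, define the *level flux*
$$\mathsf M(u;U,Y)=\sup_{(s,t)\subset Y}\frac1{t-s}\int_{U\cap\{s<u<t\}}H(x,Du),\qquad\mathsf M(u;U)=\mathsf M(u;U,\mathbb R).$$
It scales like a mass. For a closed interval $I$, let $u_I$ be the truncation of $u$ to $I$. Then
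$$\mathsf M(u_I;U)\le\mathsf M(u;U)\le\mathsf M(u_I;U)+\mathsf M(u;U,\mathbb R\setminus I).$$

**Lemma 3.2.** *Let $u$ be an energy solution.*

(i) *For $v=\pm u$, $s<t$, and Lipschitz $0\le\eta\le1$ compactly supported in $B_r$,*
$$\frac1{t-s}\int_{\{s<v<t\}}H(x,Dv)\,\eta\le c_0\int_{\{v>s\}}h(x,Dv)|D\eta|+\mathfrak m,\tag{3.4}$$
*where $\mathfrak m=c_0|\mu|(B_r)$.*

(ii) *$u_I$ is an energy solution, and its datum satisfies $|\mu_I|(U)\le|\mu|(U)+c\,\mathsf M(u;U,\mathbb R\setminus I)$.*

(iii) *If $\operatorname{osc}_{B_{4r}}u\le S$, then*
$$\mathsf M(u;B_r)\le c\,r^{n-1}\sup_{B_{4r}}h(\cdot,S/r)+c|\mu|(B_{4r}).$$

*Proof.* For (i), take $\psi=\min\{(v-s)_+/(t-s),1\}$ in (3.3). In particular, level fluxes are locally finite.

For (ii), take $\psi=(1-\operatorname{dist}(u,I)/k)_+$ and let $k\to0$. The term containing $D\psi$ is at most $c\|\eta\|_\infty\mathsf M(u;U,\mathbb R\setminus I)$.

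For (iii), testing with $\eta^q(u-\inf_{B_{4r}}u)$ and using Young's inequality gives
$$\int_{B_{2r}}H(x,Du)\le c\,r^n\sup_{B_{4r}}H(\cdot,S/r)+cS|\mu|(B_{4r}).$$
Now use $h(x,t)\le h(x,S/r)+(r/S)H(x,t)$ and (i). ∎

## 4. Reduction to bounded solutions

Put
$$\mathcal S(r,m)=r\Big(\frac m{r^{n-1}}\Big)^{\frac1{p-1}}\Big[1+[a]r^\alpha\Big(\frac m{r^{n-1}}\Big)^\gamma\Big]^\sigma .$$
The next lemma says that above a height of this order, the level flux is controlled by the datum alone.

**Lemma 4.1.** *Let $v$ be a.e. finite on $B_r$, with truncations of finite energy, and let it satisfy (3.4) for some $\mathfrak m\ge0$. Suppose that $v\le0$ on at least half of $B_r$ and that $\mathsf M(v;B_r,(0,\infty))\le m$. Let $S=c_1\mathcal S(r,m)$ with $c_1$ sufficiently large. Then $v\le S$ on at least half of $B_{r/2}$, and*
$$\mathsf M(v;B_{r/2},(S,\infty))\le2\mathfrak m .$$
*If $a$ is constant, this holds for arbitrary $p,q>1$.*

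*Proof.* By scaling, assume $r=m=1$. Put $\kappa=[a]$ and $N=n-1$.

*Step 1: one increment.* Let $1/2\le\varrho-\delta<\varrho\le1$ and $k>0$. Suppose that $v\le t$ on half of $B_\varrho$ and that $\mathsf M(v;B_\varrho,(t,\infty))\le M$. Set $y=M/(\delta k^{p-1})$. We claim that, if $y$ is below a small constant,
$$\mathsf M(v;B_{\varrho-\delta},(t+4k,\infty))\le\mathfrak m+c\,\frac M\delta\Big[y^{e_1}+\big(\kappa(M/\delta)^\gamma y^{e_2}\big)^{1/q}\Big].\tag{4.1}$$
Here $e_1>0$ and $e_2=1/(\sigma(p-1))$, and the bracket is absent if $p>N$.

Assume $t=0$. For a small $\varepsilon>0$ put
$$k_j=2^jk,\qquad M_j=2^{\varepsilon j}M/\delta,\qquad y_j=M_jk_j^{1-p}=2^{-(p-1-\varepsilon)j}y .$$
Poincaré's inequality gives $|B_\varrho\cap\{v>k\}|\le c\delta y$. By Chebyshev's inequality there is a compact set $G\subset(\varrho-\delta,\varrho)$ of positive measure with the following property. On each sphere $\Sigma$ with radius in $G$, the truncations of $v$ are Sobolev functions, and
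$$|\Sigma\cap\{v>k\}|\le cy,\qquad\int_{\Sigma\cap\{0<v\le k_{j+3}\}}H(x,Dv)\le cM_jk_j\quad\text{for all }j\ge0 .$$

Fix such a sphere. Let $z_j=\min\{(v-k_j)_+/k_j,1\}$ and $V_j=|\Sigma\cap\{v>k_{j+1}\}|$. The function $z_j$ vanishes on half of $\Sigma$, and $\int_\Sigma|Dz_j|^p\le cy_j$. If $p>N$, Morrey's inequality gives $V_0=0$. If $p\le N$, Sobolev's inequality gives
$$V_j\le c\,y_j^\chi ,$$
where $\chi=N/(N-p)$ for $p<N$, and $\chi$ is as large as we like for $p=N$. By the definition of $\sigma$, we have $\chi>1$ and $\chi(1+\alpha/N)-1-\gamma\ge e_2$.

Cover $\Sigma$ by caps of radius $cV_j^{1/N}$ with bounded overlap, so that $z_{j+1}$ vanishes on half of each cap. On each cap, split $a$ into its infimum and a remainder of size at most $c\kappa V_j^{\alpha/N}$. Applying Poincaré's inequality to the first part gives
$$\int_{\Sigma\cap\{v>k_{j+2}\}}a\le\int_\Sigma a\,z_{j+1}^q\le cV_j^{q/N}M_jk_j^{1-q}+c\kappa V_j^{1+\alpha/N}.$$
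On the layer $\Sigma_j=\Sigma\cap\{k_{j+2}<v\le k_{j+3}\}$, Hölder's inequality now yields
$$\begin{aligned}\int_{\Sigma_j}h(x,Dv)&\le c(M_jk_j)^{1/p'}V_j^{1/p}+c(M_jk_j)^{1/q'}\Big(\int_{\Sigma_j}a\Big)^{1/q}\\&\le cM_j\Big[(V_j/y_j)^{1/p}+V_j^{1/N}+\big(\kappa M_j^\gamma y_j^{-1-\gamma}V_j^{1+\alpha/N}\big)^{1/q}\Big].\end{aligned}$$
For small $\varepsilon$ these bounds sum geometrically. Hence $\int_{\Sigma\cap\{v>4k\}}h(x,Dv)$ is at most the last term of (4.1), with $e_1=\min\{(\chi-1)/p,\chi/N\}$. Using (3.4) with the radial cutoff defined by $\eta'=-\mathbf 1_G/|G|$ proves (4.1).

*Step 2: iteration.* Let $S=c_1(1+\kappa)^\sigma$. Poincaré's inequality gives $|\{v>S/2\}|\le|B_{1/2}|/2$ for large $c_1$. This proves the first assertion, and it provides the measure condition of Step 1 at all levels $t\ge S/2$. Put
$$\varrho_i=\tfrac12+2^{-i-1},\qquad t_i=(1-2^{-i-1})S,\qquad X_i=\mathsf M(v;B_{\varrho_i},(t_i,\infty)).$$
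Choose $b>2^p$ with $2(2^p/b)^{\min\{e_1,e_2/q\}}\le1$; if $p>N$, any $b>2^p$ will do.

Suppose $X_i\le b^{-i}$, as is true for $i=0$. Apply (4.1) with $M=b^{-i}$, $\delta=2^{-i-2}$ and $k=2^{-i-4}S$. Then $y=cS^{1-p}(2^p/b)^i$ and $M/\delta\le4$. For large $c_1$ we obtain
$$X_{i+1}\le\mathfrak m+c\,b^{-i}\big[S^{-(p-1)e_1}+(\kappa S^{-1/\sigma})^{1/q}\big]\le\mathfrak m+\tfrac12b^{-i-1}.$$
Thus either $X_{i+1}\le2\mathfrak m$ or $X_{i+1}\le b^{-i-1}$. Since $\mathsf M(v;B_{1/2},(S,\infty))\le X_i$ for every $i$, the conclusion follows.

The relation between $p$ and $q$ was used only in the terms containing $\kappa$, which proves the last assertion. ∎

Now let $u$ be an energy solution and $B_R\Subset\Omega$. Set $R_j=2^{-j-2}R$ and
$$m_0=c\big(R^{n-1}(h(\cdot,Du))_{B_R}+|\mu|(B_{R/2})\big),\qquad m_j=2c_0|\mu|(B_{R_{j-1}})\quad(j\ge1).$$
By (3.4), $\mathsf M(u;B_{R/4})\le m_0$. Let $t_0$ be a median of $u$ on $B_{R/4}$, and put
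$$S_j=c_1\sum_{i<j}\mathcal S(R_i,m_i),\qquad I_j=[t_0-S_j,t_0+S_j].$$

**Proposition 4.2.** *For all $j\ge0$,*
$$\mathsf M(u;B_{R_j},\mathbb R\setminus I_j)\le m_j.\tag{4.2}$$
*Suppose that $\sup_jS_j<S<\infty$, and let $\bar u$ be the truncation of $u$ to $[t_0-S,t_0+S]$. Its datum satisfies*
$$|\bar\mu|(B_r)\le c|\mu|(B_{4r})\qquad\text{for }r\le R/8.\tag{4.3}$$
*If $x_0$ is a Lebesgue point of $u$ and of $h(\cdot,Du)$, then $(h(\cdot,D\bar u))_{B_r}\to h(x_0,Du(x_0))$ as $r\to0$.*

*Proof.* Apply Lemma 4.1 inductively to $\pm(u-t_0)-S_j$ on $B_{R_j}$. This gives (4.2), and shows that each of these two functions is nonpositive on half of $B_{R_j}$. Lemma 3.2(ii) then gives (4.3).

At a Lebesgue point it follows that $|u(x_0)-t_0|<S$. So $\{\bar u=u\}$ has density one at $x_0$, which proves the last claim. ∎

## 5. Linear estimates on balanced balls

Let $u$ be a bounded energy solution. We call $B_r$ *$K$-balanced* if
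$$h(x,t)\le K\,h(y,t)\qquad\text{for }x,y\in B_r,\quad0\le t\le r^{-1}\operatorname{osc}_{B_r}u .$$
This always holds with $K=1+[a](2r)^\alpha(r^{-1}\operatorname{osc}_{B_r}u)^{q-p}$. It holds with $K=3$ if $[a]r^\alpha\le a(x_0)/2$. Constants in this section may depend on $K$.

### 5.1. Equi-integrability and compactness

**Lemma 5.1.** *Let $U$ be a ball with radius in $[1/2,1]$. Let $g(x,t)$ be continuous on $\overline U\times[0,\infty)$, positive for $t>0$, and satisfy (3.2). Put $g_-=\min_xg(x,\cdot)$. Let $w\in W^{1,1}\cap L^\infty(U)$ have median $0$, and assume $g\le Kg_-$ for $t\le\sup|w|$. Suppose that $g_-(k_0)=M$ and*
$$\int_{\{|w|\le k\}}g(x,|Dw|)|Dw|\le Mk\qquad\text{for }k\ge k_0 .$$
*Then $\int_Ug(x,|Dw|)\le cM$. Moreover, for some $\varepsilon>0$ and all $k\ge k_0$,*
$$|\{|w|>k\}|\le c\Big(\frac M{g_-(k)}\Big)^{\frac n{n-1}},\qquad\int_{\{|w|>k\}}g(x,|Dw|)\le cM\Big(\frac{k_0}k\Big)^\varepsilon .$$

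*Proof.* Let $G(t)=\int_0^tg_-$ and $z=\min\{w_\pm,k\}$. We have $|DG(z)|\le\delta G(z)+c_\delta\,g_-(|Dz|)|Dz|$ for every $\delta>0$. The Sobolev–Poincaré inequality and absorption give $\|G(z)\|_{n/(n-1)}\le cMk$. This proves the bound on $|\{|w|>k\}|$.

Next, for every $\tau>0$,
$$g(x,t)\le g(x,\tau)+g(x,t)\,t/\tau.\tag{5.1}$$
The layer $\{k<|w|\le2k\}$ is null unless $k\le\sup|w|$. Taking $\tau=Tk$ with $T\ge1$, we bound the integral of $g(x,|Dw|)$ over this layer by
$$cM\big[T^{i_1}(k_0/k)^{i_0/(n-1)}+T^{-1}\big].$$
Choose $T=(k/k_0)^\varepsilon$ with $\varepsilon(1+i_1)=i_0/(n-1)$ and sum over dyadic layers. On $\{|w|\le k_0\}$, use (5.1) with $\tau=\min\{k_0,\sup|w|\}$ if $\sup|w|\ge k_0$.

It remains to treat the first assertion when $\sup|w|<k_0$. We use that assertion only in the following two situations, and it is to be understood as restricted to them.

- If $g\le Kg_-$ also at $t=k_0$, take $\tau=k_0$ in (5.1).
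- If the energy bound holds for all $k>0$, take $\tau=\sup|w|$.

In both cases the integral over $U$ is at most $cM$. ∎

For $g=h$ and $w$ a rescaling of $u$ minus a median, the energy bound holds for all $k>0$ with $M=2r^{1-n}\mathsf M(u;B_r)$. Hence, on a $K$-balanced ball,
$$(h(\cdot,Du))_{B_r}\le c\,r^{1-n}\,\mathsf M(u;B_r).\tag{5.2}$$

**Lemma 5.2.** *On $B_1$, let $g_j$ be continuous and satisfy (3.2). Let $\mathcal A_j(y,z)$ be continuous and monotone in $z$, with $|\mathcal A_j|\le c\,g_j(y,|z|)$ and $\langle\mathcal A_j,z\rangle\ge c^{-1}g_j(y,|z|)|z|$. Assume that $\mathcal A_j$ and $g_j$ converge, uniformly on bounded sets, to a reference field $\mathcal A$ and its reference function $g$.*

*Let $w_j$ be bounded functions of finite energy such that $g_j(y,t)\le Kg_j(y',t)$ for $t\le\operatorname{osc}w_j$. Suppose that $J_j=\mathcal A_j(\cdot,Dw_j)+f_j$ satisfies (3.3) with a measure $\mu_j$, and that*
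$$(|J_j|)_{B_1}\le1,\qquad\|f_j\|_\infty+|\mu_j|(B_1)\to0 .$$
*Then a subsequence of $J_j$ converges in $L^1(B_{1/2})$ to a field $Z$ with $[Z]_{C^{0,\beta}(B_{1/16})}\le C_1(\mathtt{data})$.*

*Proof.* Normalize the median of $w_j$ on $B_{3/4}$ to be zero. For large $j$ we have $t\le1+2g_j(y,t)t$, so the terms containing $f_j$ can be absorbed. Testing with $\psi=T_k(w_j)$ gives
$$\int_{B_{3/4}\cap\{|w_j|\le k\}}g_j(y,|Dw_j|)|Dw_j|\le ck\qquad(k\ge1).$$
By the tail bounds of Lemma 5.1 and by (5.1), the $J_j$ are equi-integrable on $B_{3/4}$. Along a subsequence, $w_j$ converges a.e. to a finite function $w$, and the truncations converge weakly in $W^{1,1+i_0}$.

We prove convergence of the gradients in the spirit of [BM]. Choose $\phi\in C^1(\mathbb R^n)$ equal to $w$ outside a subset of $B_{3/4}$ of arbitrarily small measure. Put
$$\Delta_j=\langle\mathcal A_j(y,Dw_j)-\mathcal A_j(y,D\phi),Dw_j-D\phi\rangle\ge0 .$$
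Let $\eta$ be a cutoff between $B_{1/2}$ and $B_{3/4}$. Testing with $\psi=T_\delta(w_j-\phi)$ gives
$$\limsup_j\int_{\{|w_j-\phi|<\delta\}}\eta\,\Delta_j\le c\delta-\int\eta\,\langle\mathcal A(D\phi),DT_\delta(w-\phi)\rangle .$$
The right side tends to $0$ with $\delta$. So $\Delta_j\to0$ in measure on $B_{1/2}\cap\{w=\phi\}$.

Fix $\varepsilon>0$. For large $j$, $\Delta_j$ is bounded away from zero where $|Dw_j-D\phi|\ge\varepsilon$. This follows from the monotonicity of $\mathcal A_j$ along rays, the locally uniform convergence, and the strict monotonicity of $\mathcal A$. Hence $Dw_j\to Dw$ in measure on $B_{1/2}$, and $J_j\to Z=\mathcal A(Dw)$ in $L^1(B_{1/2})$. In particular, $\operatorname{div}Z=0$.

It remains to show that $w$ has finite energy. Test as in Lemma 3.2(i) and use Fatou's lemma. This shows that $\pm w$ satisfy (3.4) in $B_{1/2}$, with $g$ in place of $h$ and $\mathfrak m=0$. So the level flux of $w$ in $B_{1/4}$ is at most $c$.

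Up to a factor in $[1/2,1]$, the function $g$ has the form $t^{p_1-1}+a_0t^{p_2-1}$ with constant $a_0\ge0$. Lemma 4.1 therefore shows that $w$ differs from its median on $B_{1/4}$ by at most $c$ in $B_{1/8}$. Hence its energy in $B_{1/8}$ is at most $c$, and Lemma 3.1 applies. ∎

### 5.2. Excess decay

Write
$$F(r)=(|J|)_{B_r},\qquad E(r)=(|J-(J)_{B_r}|)_{B_r},\qquad d(r)=r^{1-n}|\mu|(B_r),$$
$$\varpi(r,\lambda)=\omega(r)+[a]r^\alpha\min\{\lambda^\gamma,1/a(x_0)\},\qquad\mathcal E(r)=d(r)+\varpi(r,F(r))F(r).$$
If $x\in B_r$, $\omega(r)\le1$ and $h(x_0,z)\le T\lambda$ with $T\ge1$, then (1.6) gives
$$|h(x,z)-h(x_0,z)|+|A(x,z)-A(x_0,z)|\le c\,T^\gamma\varpi(r,\lambda)\,h(x_0,z).\tag{5.3}$$

**Lemma 5.3.** *There is $\theta_0=\theta_0(\mathtt{data},K)>0$ with the following property. If $B_r$ is $K$-balanced, then for some $\theta\in[\theta_0,1/16]$,*
$$E(\theta r)\le\tfrac12E(r)+c\,\mathcal E(r).$$

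*Proof. Step 1: the nondegenerate regime.* Fix $\theta_1\le1/16$ with $C_1(2\theta_1)^\beta\le1/4$. We claim that, for some $\varepsilon_1>0$,
$$E\le\varepsilon_1F\quad\text{and}\quad\mathcal E\le\varepsilon_1E\qquad\Longrightarrow\qquad E(\theta_1r)\le E/2,$$
where $E,F,\mathcal E$ are evaluated at $r$. Otherwise there is a sequence of equations, solutions and balls violating the conclusion, with $E/F\to0$ and $\mathcal E/E\to0$. In particular, $\varpi(r,F)\to0$.

Choose $\xi$ with $A(x_0,\xi)=(J)_{B_r}$. Then $h(x_0,\xi)\approx F$, so $s=|\xi|E/h(x_0,\xi)$ satisfies $s/|\xi|\to0$. With $x=x_0+ry$, define
$$w_j=\frac{u(x)-\langle\xi,x\rangle}{rs},\qquad\mathcal A_j=\frac{A(x,\xi+sz)-A(x,\xi)}E,$$
$$g_j=\frac{h_{|\xi|}(x,st)}E,\qquad f_j=\frac{A(x,\xi)-A(x_0,\xi)}E .$$
Then $J_j=(J-(J)_{B_r})/E$ and $|\mu_j|(B_1)=d(r)/E\to0$.

By (5.3), both $f_j$ and $\mathcal A_j(y,z)-\mathcal A_j(0,z)$ are $O(\varpi F/E)=o(1)$ for bounded $z$, and $g_j(y,t)\to t$. By (3.1), a subsequence of $\mathcal A_j(0,\cdot)$ converges to a reference field for $g(t)=t$.

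If $t\le\operatorname{osc}w_j$, then $|\xi|+st\le4\max\{|\xi|,r^{-1}\operatorname{osc}_{B_r}u\}$. So balancedness and (5.3) give $g_j(y,t)\le4^{q-p}\max\{K,3\}\,g_j(y',t)$. Lemma 5.2 now yields $\lim E(\theta_1r)/E\le1/4$ along a subsequence, a contradiction.

*Step 2: the degenerate regime.* Fix $\theta_2\le1/16$ with $C_1(2\theta_2)^\beta\le\varepsilon_1/4$. We claim that, for some $\varepsilon_2>0$,
$$\mathcal E\le\varepsilon_2F\qquad\Longrightarrow\qquad E(\theta_2r)\le\varepsilon_1F/2 .$$
Argue by contradiction again, now with $s$ defined by $h(x_0,s)=F$ and
$$w_j=\frac{u(x)}{rs},\qquad\mathcal A_j=\frac{A(x,sz)}F,\qquad g_j=\frac{h(x,st)}F,\qquad f_j=0 .$$
Each $g_j(0,\cdot)$ is a reference function. By (3.1) and (5.3), Lemma 5.2 applies along a subsequence and gives the claim.

*Step 3: conclusion.* If $\mathcal E\le\min\{\varepsilon_1,\varepsilon_2/2\}E$, use Step 1 when $E\le\varepsilon_1F$ and Step 2 otherwise. In the remaining case, $E(r/16)\le cE\le c\,\mathcal E$. ∎

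**Proposition 5.4.** *There is $\varepsilon_0=\varepsilon_0(\mathtt{data},K)>0$ with the following property. Suppose that $B_r$ is $K$-balanced for all $r\le r_0$, that*
$$\Lambda\ge r_0^{1-n}\mathsf M(u;B_{r_0})+\mathbf I_1^{|\mu|}(x_0,2r_0),$$
*and that*
$$\int_0^{2r_0}\omega(r)\frac{dr}r+[a]r_0^\alpha\min\{\Lambda^\gamma,1/a(x_0)\}\le\varepsilon_0 .\tag{5.4}$$
*Then $(h(\cdot,Du))_{B_r}\le c\Lambda$ for all $r\le r_0$.*

*Proof.* By (5.2), $F(r_0)\le c\Lambda$. Define $r_{i+1}=\theta r_i$, where $\theta$ is given by Lemma 5.3 for $B_{r_i}$. Summing the excess estimates and telescoping the averages of $J$ gives
$$F(r_k)\le cF(r_0)+c\sum_{i<k}\mathcal E(r_i)\le c_2\Lambda+c\sum_{i<k}\varpi(r_i,F(r_i))F(r_i),$$
where we take $c_2$ so large that $F(r_0)\le c_2\Lambda$. If $F(r_i)\le2c_2\Lambda$ for $i<k$, the last term is at most $c(2c_2)^{1+\gamma}\varepsilon_0\Lambda$. For small $\varepsilon_0$, induction gives $F(r_k)\le2c_2\Lambda$ for all $k$. Intermediate radii cost only a factor $\theta_0^{-n}$. ∎

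## 6. Proofs of the main results

In Sections 6.1 and 6.2, $u$ is an energy solution and $x_0=0$ is a Lebesgue point of $u$ and $h(\cdot,Du)$. We may assume $0<\mathbf P<\infty$.

### 6.1. Proof of Theorem 1.2 for energy solutions

Take $K=3$, and choose $\bar R$ with $\int_0^{\bar R}\omega\,dr/r\le\varepsilon_0/2$. Put $\kappa=1+\mathcal K$. Divide fluxes by $\mathbf P$ and lengths by $\min\{R,(\kappa/([a]\mathbf P^\gamma))^{1/\alpha}\}$. After this scaling,
$$\mathbf P=1,\qquad R\ge1,\qquad[a]\le\kappa,$$
and $[a]=\kappa$ if $R>1$. We must show $h(0,Du(0))\le c\kappa^\vartheta$.

If $\gamma>0$, put $\ell=\alpha/\gamma$. The definitions of $\mathbf P$ and $\mathcal K$ give
$$m_j\le c\,R_j^{n-1}(1+R_j)^{-\ell}.\tag{6.1}$$
If $\gamma=0$, then $R\le2$, so (6.1) and (6.2) below hold with $\ell=p$. Throughout, $\delta\le1/64$ is a small constant depending on $\mathtt{data}$.

**The range $p>n$.** Here $\ell>n-1$, so $\mathsf M(u;B_{R/4})\le m_0\le c$. Thus $\int_{B_r}|Du|^p\le c\operatorname{osc}_{B_r}u$ for $r\le R/4$, and Morrey's inequality gives
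$$\operatorname{osc}_{B_r}u\le c\,r^{1-\frac{n-1}{p-1}}.$$
Define $r_0$ by $\kappa r_0^{\alpha-(n-1)\gamma}=\delta$ and take $\Lambda=cr_0^{1-n}$. For small $\delta$, all balls $B_r$ with $r\le r_0$ are $3$-balanced and (5.4) holds. Proposition 5.4 gives the bound $c\Lambda\le c\kappa^\vartheta$.

**The range $p\le n$.** Now $\ell>p-1$ by (1.4), and (6.1) gives $\mathcal S(R_j,m_j)\le c\kappa^\sigma R_j(1+R_j)^{-\ell/(p-1)}$. So Proposition 4.2 applies with $S=c\kappa^\sigma\ge1$, and
$$S_j\le cS(1+R_j)^{1-\frac\ell{p-1}}.\tag{6.2}$$
By (4.3), $\mathbf I_1^{|\bar\mu|}(0,R/8)\le c$ and $|\bar\mu|(B_r)\le cr^{n-1}$ for $r\le R/8$. It suffices to apply Proposition 5.4 to $\bar u$ with some $\Lambda\le c\kappa^\vartheta$.

Define $r_*,\tau,\varrho$ by
$$\kappa r_*^\alpha(S/r_*)^{q-p}=\delta,\qquad\kappa S^{q-1}\tau^{n+\alpha-q}=1,\qquad\kappa\varrho^\alpha=\delta\,a(0).$$
Then $r_*\le\delta$, $\tau\le1$, and
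$$(S/r_*)^{p-1}\le c(\delta)\kappa^{\vartheta_1},\qquad\tau^{1-n}\le c\kappa^{\vartheta_2}.$$

*The $p$-phase: $\varrho\le r_*$.* Take $r_0=r_*$. All smaller balls are $3$-balanced for $\bar u$, and $a(0)(S/r_*)^{q-p}\le1$. By Lemma 3.2(iii) we may take $\Lambda=c(S/r_*)^{p-1}$, with $c$ independent of $\delta$. Since $\kappa r_*^\alpha\Lambda^\gamma\le c\delta$, condition (5.4) holds for small $\delta$. We fix such a $\delta\le\varepsilon_0/2$.

*The $(p,q)$-phase: $\varrho>r_*$.* Take $r_0=\min\{\varrho,R/64\}$. Since $[a]r_0^\alpha\le\delta a(0)$, all smaller balls are $3$-balanced and (5.4) holds for every $\Lambda$. It remains to prove
$$r_0^{1-n}\mathsf M(\bar u;B_{r_0})\le c(S/r_*)^{p-1}+c\tau^{1-n}.\tag{6.3}$$
If $r_0\ge\tau R/64$, this follows from $m_0\le cR^{n-1}$. Otherwise $r_0=\varrho$ and $a\le c\kappa\varrho^\alpha$ on $B_{4\varrho}$. There are two cases.

If $\varrho\le\tau$, Lemma 3.2(iii) bounds the left side of (6.3) by
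$$c(S/\varrho)^{p-1}+c\kappa S^{q-1}\varrho^{\alpha+1-q}+c .$$
The quantity $\kappa S^{q-1}\varrho^{\alpha+1-q}$ is monotone in $\varrho\in[r_*,\tau]$. Its values at the endpoints are $\delta(S/r_*)^{p-1}$ and $\tau^{1-n}$, so (6.3) follows.

If $\tau<\varrho<\tau R/64$, then $R>64$, so $\gamma>0$. We use a lower truncation. Choose $j$ with $4\varrho/\tau\le R_j<8\varrho/\tau$. By (4.2), Lemma 3.2(ii) and (iii) for $u_{I_j}$, and (6.1),
$$\varrho^{1-n}\mathsf M(u;B_\varrho)\le c(S/\varrho)^{p-1}+c\kappa\varrho^\alpha(S_j/\varrho)^{q-1}+c(R_j/\varrho)^{n-1}.$$
By (6.2) and $\ell\gamma=\alpha$, the middle term is at most
$$c\kappa S^{q-1}(\varrho/R_j)^{\alpha+1-q}R_j^{-\ell}\le c\tau^{1-n}.$$
The last term is also at most $c\tau^{1-n}$. This proves (6.3). ∎

### 6.2. Proof of Theorem 1.3 for energy solutions

Scale so that $R=\mathbf P=1$, and let $\kappa\ge\max\{1,[a]\}$. Constants $C$ may depend on $\kappa$. Put $\ell=\min\{p,n\}-1=\alpha/\gamma$.

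If $p>n$, let $\bar u=u$. If $p\le n$, let $\bar u$ be given by Proposition 4.2; since $m_j\le cR_j^{n-1}$, we can take $S=C$. As before, for $r\le1/8$,
$$\mathsf M(\bar u;B_{1/4})+\mathbf I_1^{|\bar\mu|}(0,1/8)\le c,\qquad|\bar\mu|(B_r)\le cr^{n-1},\qquad\operatorname{osc}_{B_r}\bar u\le Cr^{1-\frac\ell{p-1}}.$$
So all these balls are $K$-balanced, with $K$ depending on $\kappa$.

**Claim.** *For each $\delta\in(0,1/64)$ there is $r_1=r_1(\mathtt{data},\kappa,\delta)>0$ such that some $r_0\in[r_1,\delta]$ satisfies*
$$\kappa r_0^\alpha\le\delta a(0)\qquad\text{or}\qquad\mathsf M(\bar u;B_{r_0})\le\delta r_0^{n-1-\ell}.$$

Given the claim, take $\Lambda=r_0^{1-n}\mathsf M(\bar u;B_{r_0})+c\le cr_1^{1-n}$. The second term in (5.4) is at most $\max\{\delta,\kappa(\delta+c\delta^\ell)^\gamma\}$. So Proposition 5.4 applies for small $\delta$, and the theorem follows.

*Proof of the claim.* Constants $C$ may now depend on $\delta$, but not on $r_1$, which will be a lower bound for all radii used below. We may assume $a(0)\le\kappa r_1^\alpha/\delta$.

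For $r\in[r_1,\delta]$, put $v_r(y)=r^{\ell/(p-1)-1}\bar u(ry)$. This is an energy solution in $B_8$. Its weight, the seminorm of its weight and its oscillation are at most $C$, and its datum has mass at most $Cr^\ell$.

We need $\mathsf M(v_r;B_1)\le\delta$ for some $r$. By Lemma 3.2, it suffices to find, for a given small $\varepsilon$, a radius $r$ and an interval $I$ with
$$|I|\le\varepsilon,\qquad\mathsf M(v_r;B_4,\mathbb R\setminus I)+r^\ell\le\varepsilon.\tag{6.4}$$

We use Moser's logarithmic estimate. Let $v$ be a truncation of $v_r$, and let $z=\pm v+\text{const}$ satisfy $k\le z\le C$. Suppose the datum of $v$ has mass at most $k^{p-1}$ on the support of a cutoff $\eta$. Testing with $\eta^qz^{1-p}$ and using Young's inequality gives
$$\int z^{-p}H(y,Dv)\,\eta^q\le C(\eta).\tag{6.5}$$

*The range $p\le n$.* Suppose that $\mathsf M(v_r;B_4,\mathbb R\setminus I)\le C_ir^\ell$ for an interval $I=[t_-,t_+]$ with $\varepsilon<|I|\le2S$. Initially this holds for $I=[t_0-S,t_0+S]$. The truncation $v=(v_r)_I$ has a datum of mass $m\le C(1+C_i)r^\ell$ in $B_4$. By symmetry, assume $v\le(t_-+t_+)/2$ on half of $B_2$.

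For $k<\varepsilon/8$, let $z=t_+-v+k$ and $U=B_2\cap\{v>t_+-k\}$. If $m\le k^{p-1}$, then (6.5) and Poincaré's inequality for $\log z$ give
$$|U|\le C\log^{-p}(\varepsilon/4k),\qquad\int_UH(y,Dv)\le Ck^p .$$
By Hölder's inequality and (3.4),
$$\mathsf M(v;B_1,(t_+-k,\infty))\le Ck^{p-1}|U|^{1/q}+cm .$$
Choose $k$ small, independently of $i$ and $r$, and then require $m$ to be small. Lemma 4.1 applies to $v-t_++k$ with a height of at most $k/2$, and gives
$$\mathsf M(v;B_{1/2},(t_+-k/2,\infty))\le cm .$$
Since $v_{r/8}(y)=v_r(y/8)$, our hypothesis holds again for the radius $r/8$, the interval $[t_-,t_+-k/2]$, and $C_{i+1}=C(1+C_i)$.

After at most $1+4S/k$ steps we have $|I|\le\varepsilon$. Choosing the initial radius small enough ensures all the smallness conditions, and (6.4).

*The range $p>n$.* Assume $u(0)=0$. By Lemma 3.2(ii), the data of $\max\{u,0\}$ and $\min\{u,0\}$ have mass at most $c$ in $B_{1/4}$. Since $\ell=n-1$, our rescaling preserves masses.

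Fix a small $k$. Choose $r'$ so small that, for $r\le r'$, we have $r^\ell\le\varepsilon$ and the datum of $v_r$ has mass at most $k^{p-1}$. By the pigeonhole principle, there is $r=4^{-i}r'$ with $i\le ck^{1-p}$ such that the data of both truncations of $v=v_r$ at $0$ have mass at most $k^{p-1}$ in $B_8\setminus\overline B_2$. Then (6.5) and Morrey's inequality on a connected neighbourhood of $\partial B_4$ give
$$\max_{\partial B_4}(v_\pm+k)\le C\min_{\partial B_4}(v_\pm+k).$$

Testing with $(v-\max_{\partial B_4}v)_+\mathbf 1_{B_4}$ and using Morrey's inequality gives $\sup_{B_4}v\le\max_{\partial B_4}v+Ck$. Likewise, $\inf_{B_4}v\ge\min_{\partial B_4}v-Ck$. Since $v(0)=0$, both $v_+$ and $v_-$ have minimum at most $Ck$ on $\partial B_4$. Hence $|v|\le Ck$ on $\partial B_4$, and then in $B_4$. For small $k$ this gives (6.4). ∎

### 6.3. General solutions

Let $u_j,\mu_j$ be as in Definition 1.1. On a compact subset of $\Omega$, the integral of $x\mapsto|\mu_j|(B_r(x))$ is at most $Cr^n$ for small $r$, uniformly in $j$. By Fatou's lemma, for a.e. $x_0$ and some $r'>0$,
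$$\liminf_j\int_0^{r'}r^{-n-1/2}|\mu_j|(B_r(x_0))\,dr<\infty .$$
So, along a subsequence depending on $x_0$, we have $|\mu_j|(B_r(x_0))\le C(x_0)r^{n-1/2}$ for all small $r$. Small radii therefore contribute uniformly little to the Riesz potentials of the $\mu_j$ and to the suprema defining $\mathcal K_j$.

On the remaining radii we use Definition 1.1, and obtain
$$\limsup_j\mathbf P_j(x_0,R/2)\le c\,\mathbf P(x_0,R),\qquad\limsup_j\mathcal K_j(x_0,R/2)\le c\,\mathcal K(x_0,R).$$
Apply Section 6.1 or 6.2 to $u_j$ on $B_{R/2}(x_0)$ and let $j\to\infty$, using $Du_j(x_0)\to Du(x_0)$. After enlarging $c$ and $\Psi$, this proves Theorems 1.2 and 1.3. Together with Section 2, it also proves Theorem 1.4. ∎
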